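\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}

\title{\bf The minimal control time of degenerate wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $u_{tt}-(a(x)u_x)_x=0$ on $]0,1[$, degenerate at $x=0$ and observed at $x=1$. With no assumption on the way $a$ vanishes, we give a necessary and sufficient condition for observability and a formula for the minimal time $T^*$. Let $L=\int_0^1a^{-1/2}dx$. We show that $T^*=2L$ whenever $\limsup_{x\downarrow0}xa'/a<2$, and also for every logarithmico-exponential coefficient. The identity is false in general: among smooth coefficients with $\sup x|a'|/a=2$, the minimal time takes every value in $]2L,\infty]$. Finally, we study the critical time $T=2L$. Observability holds in this time for all weakly degenerate coefficients. When $xa'/a\to\alpha<2$, it holds if and only if $\alpha$ is not of the form $2-1/n$.
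\end{abstract}

\section{Introduction}

Waves whose speed vanishes at the boundary occur in models as different as the hanging chain, cloaking devices, and the acoustics of gas planets \cite{dHKT}. In one space dimension the prototype is
\begin{equation}\label{intro}
u_{tt}-\big(a(x)u_x\big)_x=0\quad\mbox{in }\R\times]0,1[,
\end{equation}
with $a>0$ on $]0,1]$ and $a(0)=0$. The equation is observable in time $T$ if $\int_0^T|u_x(t,1)|^2dt$ controls the energy of every solution with homogeneous boundary conditions. This property is dual to exact controllability from $x=1$. Let $T^*$ be the infimum of such times. For nondegenerate coefficients of bounded variation, it is classical (see \cite{CZ}) that $T^*$ is twice the travel time
\[
L=\int_0^1\frac{dx}{\sqrt{a(x)}}.
\]

For general degenerate coefficients, Alabau-Boussouira, Cannarsa and Leugering \cite{ACL} proved that
\begin{equation}\label{Ta}
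\mu_a:=\sup_{0<x\leq1}\frac{x|a'(x)|}{a(x)}<2\quad\Longrightarrow\quad
T^*\leq T_a:=\frac4{(2-\mu_a)\min\{1,a(1)\}}+2\mu_a\sqrt{C_a},
\end{equation}
where $C_a$ is a Poincar\'e constant. They also showed that observability fails for $a=x^\alpha$ with $\alpha\geq2$. Their multiplier method has been extended to drifts and singular potentials, again for sufficiently large times \cite{BFM,ZC}.

As far as we know, sharp times have been obtained only for power-type models. For $a=x^\alpha$ with $\alpha<2$ the threshold is $4/(2-\alpha)$; see \cite{G,ZG,AMS}, and \cite{dHKT,W} for related problems in higher dimension. At the threshold itself, Avdonin and Ivanov \cite{AI} found a loss of controllability for radial vibrations of a disc, which correspond to $\alpha=1$. Cannarsa, Martinez and Urbani \cite{CMU} treated the critical time for a bilinear control problem with $a=x^\alpha$, using Kadec's theorem. The exponents $2-1/n$ appear in their work as exceptional values, and are left open there.

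The purpose of this paper is to determine $T^*$ without any assumption on the degeneracy. We prove that $T^*$ is finite exactly when the spectrum is discrete and time-harmonic waves have a bounded dwell time, and we compute $T^*$ from this quantity (Theorem~\ref{th:gen}). We deduce that
\[
T^*=2L\qquad\mbox{whenever}\qquad\limsup_{x\downarrow0}\frac{xa'(x)}{a(x)}<2
\]
(Theorem~\ref{th:sharp}). This gives the optimal time in \eqref{Ta}, under a hypothesis which is local and one-sided. The identity $T^*=2L$ also holds for regular coefficients beyond this range. For instance, $a=x^2\log^p(e/x)$ is observable if and only if $p>2$.

One might then expect $T^*=2L$ for all coefficients. We disprove this: already for $\mu_a=2$, the minimal time can be any element of $]2L,\infty]$ (Theorem~\ref{th:fail}).

We then turn to the time $T=2L$. Observability holds in this time when the cluster values of $xa'/a$ at $0$ lie in $]-1,2[$ and avoid the numbers $1,\frac32,\frac53,\dots$ It fails when $xa'/a$ tends to one of these numbers (Theorem~\ref{th:crit} and Corollary~\ref{co:crit}). We do not settle the case $T=T^*$ for all coefficients; see Remark~\ref{re:open}.

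Several of our tools are classical. The identity between dwell time and the derivative of the phase goes back to Smith \cite{S}. The necessity of our condition is a resolvent test as in \cite{M}, and its sufficiency rests on the Beurling--Kahane theorem. At the critical time we use sidewise energy estimates \cite{CZ} and an exterior energy bound. For the free wave equation such bounds hold in odd dimensions \cite{DKM} and fail in even ones \cite{CKS}; see \cite{LMZ} for inverse-square potentials. Our bound allows the coefficient to oscillate at all scales. Its proof uses the absence of reflection for certain hyperbolic secant pulses, known since Rosen and Zener \cite{RZ}.

The paper is organized as follows. Section 2 contains the assumptions and function spaces. In Section 3 we characterize observability, compute the minimal time, and construct the counterexamples. Section 4 deals with the critical time, and Section 5 with controllability.

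\section{Assumptions and preliminaries}

\subsection{Assumptions}
Our only standing assumption is
\begin{equation}\label{hp}
a\in\mathcal C([0,1])\cap\mathcal C^1(]0,1]),\qquad a>0\mbox{ on }]0,1],\qquad a(0)=0.
\end{equation}
We set
\[
\mu^-=\liminf_{x\downarrow0}\frac{xa'}a,\qquad \mu^+=\limsup_{x\downarrow0}\frac{xa'}a,\qquad m=\frac{a'}{4\sqrt a}=\frac12(\sqrt a)'.
\]
We write $dy=dx/\sqrt a$, and a dot denotes $d/dy=\sqrt a\,d/dx$. When $L<\infty$ we often use $y=\int_0^xa^{-1/2}\in]0,L]$ as the variable, without renaming functions.

\begin{remark}\label{re:a}
If $xa'\leq\mu a$ on $]0,\varepsilon]$, then $a(xs)\geq s^\mu a(x)$ for $x\leq\varepsilon$ and $0<s\leq1$. The reverse inequalities correspond in the same way. In particular, $\mu^+<2$ implies $L<\infty$ and $a(x)/x^2\to\infty$ as $x\downarrow0$.
\end{remark}

\subsection{Function spaces}
Let $V^1_a$ be the Hilbert space of all $u\in L^2(0,1)\cap H^1_{loc}(]0,1])$ with $\sqrt a\,u'\in L^2(0,1)$. Let $W^1_a$ be the closure in $V^1_a$ of the functions vanishing near $0$, and let $H^1_a=\{u\in W^1_a:u(1)=0\}$.

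If $1/a\in L^1(0,1)$, then $W^1_a=\{u\in V^1_a:u(0)=0\}$. Otherwise $W^1_a=V^1_a$, as one sees by truncating $u$ and multiplying it by $\min\{1,(2-\frac1n\int_x^1ds/a)_+\}$. So these are the spaces of \cite{ACL} under the hypotheses of that paper.

\begin{proposition}\label{pr:space}
Assume \eqref{hp}.
\begin{itemize}
\item[(I)] If $u,\phi\in W^1_a$ and $(au')'\in L^2(0,1)$, then $au'\phi\to0$ as $x\downarrow0$.
\item[(II)] If $a(x)/x^2\to\infty$ as $x\downarrow0$, then the embedding $W^1_a\subset L^2(0,1)$ is compact.
\end{itemize}
\end{proposition}
\begin{proof}
(I) The derivative $(au'\phi)'=(au')'\phi+au'\phi'$ is integrable. So the limit exists and is continuous in $\phi\in W^1_a$. It vanishes on a dense subspace.

(II) Let $u_n\rightharpoonup0$ in $W^1_a$. Then $u_n\to0$ locally uniformly in $]0,1]$. Hardy's inequality
\[
\int_0^\varepsilon u^2dx\leq2\varepsilon u(\varepsilon)^2+4\int_0^\varepsilon x^2u'^2dx
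\]
gives $\limsup_n\|u_n\|_{L^2}^2\leq C\sup_{]0,\varepsilon]}x^2/a$. Let $\varepsilon\downarrow0$.
\end{proof}

\section{Observability}

\subsection{Well-posedness}
Let $A$ be the self-adjoint operator in $L^2(0,1)$ associated with the form $\int_0^1au'v'dx$ on $H^1_a$. It is nonnegative and injective. By Proposition~\ref{pr:space}, $Au=-(au')'$ on $D(A)=\{u\in H^1_a:(au')'\in L^2\}$. The problem
\begin{equation}\label{DW}
u_{tt}+Au=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1)\in H^1_a\times L^2(0,1)
\end{equation}
has a unique mild solution, which is classical for data in $D(A)\times H^1_a$. Its energy $E_u=\frac12\int_0^1(|u_t|^2+a|u_x|^2)dx$ is constant.

Solutions of $u_{tt}+Au=G$ satisfy the usual direct inequality
\begin{equation}\label{direct}
\int_0^T|u_x(t,1)|^2dt\leq C_T\Big(E_u(0)+\int_0^T\|G(t)\|_{L^2}^2dt\Big).
\end{equation}
Indeed, its proof uses a multiplier $h(x)u_x$ supported near $x=1$, away from the degeneracy.

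We say that \eqref{DW} is {\em observable in time} $T$ if $E_u\leq C\int_0^T|u_x(t,1)|^2dt$ for all solutions, with $C$ independent of $u$. By \eqref{direct} it suffices to check this on a dense set of data. We denote by $T^*\in[0,\infty]$ the infimum of such times.

\subsection{A characterization of boundary observability}
For $\lambda>0$, consider the problem
\begin{equation}\label{SL}
(a\varphi')'+\lambda^2\varphi=0,\qquad\varphi\in W^1_a,
\end{equation}
with no condition at $x=1$. Given a real solution $\varphi\neq0$, set
\[
f=a^{1/4}\varphi,\quad g=\frac{a^{3/4}\varphi'}\lambda,\qquad N=f^2+g^2,\quad X=2fg,\quad Y=f^2-g^2.
\]
Then $|X|,|Y|\leq N$, and $X\to0$ at $x=0$ by Proposition~\ref{pr:space}. Moreover $\dot f=mf+\lambda g$ and $\dot g=-mg-\lambda f$, so that
\begin{equation}\label{NXY}
\dot N=2mY,\qquad\dot X=-2\lambda Y,\qquad\dot Y=2mN+2\lambda X.
\end{equation}
Writing $(f,g)=\pm\sqrt N(\sin\theta,\cos\theta)$, we get
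\begin{equation}\label{prufer}
\dot\theta=\lambda+m\sin2\theta.
\end{equation}
The {\em dwell time} of the wave $e^{i\lambda t}\varphi$ in $]0,x[$ is
\begin{equation}\label{tau}
\tau(x,\lambda)=\frac{\int_0^x(\lambda^2\varphi^2+a\varphi'^2)\,ds}{\sqrt{a(x)}\,\big(\lambda^2\varphi^2+a\varphi'^2\big)(x)}=\frac1{N(x)}\int_{]0,x[}N\,dy.
\end{equation}

\begin{lemma}\label{le:phase}
Suppose that $W^1_a\subset L^2(0,1)$ is compact. Then the solutions of \eqref{SL} form a line for every $\lambda>0$. The angle $\theta$ can be chosen continuous in $(x,\lambda)$, and $\partial_\lambda\theta=\tau$.
\end{lemma}
\begin{proof}
The Wronskian $a(\varphi'\psi-\varphi\psi')$ of two solutions is constant and tends to $0$ at $x=0$. So any two solutions are proportional. Hence a given $\lambda_0^2$ cannot be an eigenvalue for both the Dirichlet and the Neumann condition at $x=1$. Both problems have compact resolvent. For $\lambda$ near $\lambda_0$ we can therefore solve \eqref{SL} with $\varphi(1)=1$, or with $\varphi'(1)=1$, and the solution depends continuously on $\lambda$ in $W^1_a$. This gives existence and a continuous choice of $\theta$.

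Let the index $1$ refer to a nearby frequency $\lambda_1$. We have $\frac d{dy}(gf_1-fg_1)=(\lambda_1-\lambda)(ff_1+gg_1)$. Integrating, with Proposition~\ref{pr:space}(I), we obtain
\[
\sqrt{NN_1}\,\sin(\theta_1-\theta)=(\lambda_1-\lambda)\int_{]0,x[}(ff_1+gg_1)\,dy.
\]
Divide by $\lambda_1-\lambda$ and let $\lambda_1\to\lambda$.
\end{proof}

Since $|\dot N|\leq2|m|N$, the values of $N$ on an interval $[x,1]$ are comparable, uniformly in $\lambda$. Consequently $\tau(1,\cdot)$ is bounded below by a positive constant. It is bounded above on $[1,\infty[$ if and only if $\tau(x,\cdot)$ is. In that case, the limit
\[
d(x)=\lim_{R\to\infty}\ \sup_{\lambda\geq1}\ \frac1R\int_\lambda^{\lambda+R}\tau(x,\omega)\,d\omega
\]
exists by subadditivity, and $0\leq d(x)\leq\limsup_{\lambda\to\infty}\tau(x,\lambda)$.

We shall use the following theorem of Beurling and Kahane (see \cite{K,BKL}).

\begin{lemma}\label{le:BK}
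Let $\Lambda\subset\R$ be uniformly separated, and let $D^+=\lim_{R\to\infty}\sup_s\#(\Lambda\cap[s,s+R])/R$. The inequality
\[
\sum_{\lambda\in\Lambda}|c_\lambda|^2\leq C\int_0^T\Big|\sum_{\lambda\in\Lambda}c_\lambda e^{i\lambda t}\Big|^2dt
\]
holds for all finite sums, with some $C=C(T)$, if $T>2\pi D^+$. It holds for no $C$ if $T<2\pi D^+$.
\end{lemma}

\begin{theorem}\label{th:gen}
Assume \eqref{hp}. Then $T^*<\infty$ if and only if the embedding $W^1_a\subset L^2(0,1)$ is compact and $\sup_{\lambda\geq1}\tau(1,\lambda)<\infty$. In this case $L<\infty$ and
\begin{equation}\label{formula}
T^*=2d(1)=2L+2\lim_{x\downarrow0}d(x).
\end{equation}
In particular, $T^*\geq2L$ for every $a$.
\end{theorem}
\begin{proof}
Suppose that \eqref{DW} is observable in time $T$. Take $u_0=0$ and $u_1$ in the spectral subspace of $A$ for a bounded interval. On this subspace, the map $u_1\mapsto u_x(\cdot,1)$ is bounded from $L^2(0,1)$ to $\mathcal C^1([0,T])$, hence compact into $L^2(0,T)$. It is also bounded below, so the subspace has finite dimension. Thus $A$ has compact resolvent, and $H^1_a$ embeds compactly in $L^2(0,1)$. So does $W^1_a$, in which $H^1_a$ has codimension one.

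Next, let $\varphi$ solve \eqref{SL} with $\lambda\geq1$. Fix a smooth $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ near $1$. Then $v=e^{i\lambda t}\chi\varphi$ solves
\[
v_{tt}+Av=G:=-e^{i\lambda t}\big((a\chi')'\varphi+2a\chi'\varphi'\big),\qquad\|G(t)\|^2_{L^2}\leq C\lambda^2N(1).
\]
Let $u$ solve \eqref{DW} with the same initial data as $v$. Since $v_x(t,1)=0$, observability for $u$ and \eqref{direct} for $u-v$ yield
\[
\frac{\lambda^2}2\int_{\{x<1/2\}}N\,dy\leq E_u\leq C\int_0^T|(u-v)_x(t,1)|^2dt\leq C\lambda^2N(1).
\]
Hence $\tau(1,\cdot)$ is bounded on $[1,\infty[$.

Conversely, assume the two conditions. Let $\lambda_n^2$, $n\geq1$, be the eigenvalues of $A$, with $\lambda_n>0$ and normalized eigenfunctions $\phi_n$. Set $\lambda_{-n}=-\lambda_n$. The positive $\lambda_n$ are the solutions of $\theta(1,\lambda)\in\pi\mathbb Z$. By Lemma~\ref{le:phase}, the set $\{\lambda_n\}_{n\neq0}$ is therefore uniformly separated, and $\pi D^+=d(1)$. By \eqref{tau},
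\[
\frac{\phi_n'(1)^2}{\lambda_n^2}=\frac2{a(1)^{3/2}\,\tau(1,\lambda_n)}
\]
lies between two positive constants. A finite sum $u=\sum c_n\lambda_{|n|}^{-1}e^{i\lambda_nt}\phi_{|n|}$ has energy $\sum|c_n|^2$. So Lemma~\ref{le:BK} gives $T^*=2d(1)$.

Finally, by \eqref{prufer}, $\theta(1,\lambda)-\theta(x,\lambda)-\lambda\int_x^1a^{-1/2}$ is bounded in $\lambda$ for each $x$. Hence $d(1)=d(x)+\int_x^1a^{-1/2}$. Letting $x\downarrow0$ gives $L<\infty$ and \eqref{formula}.
\end{proof}

\subsection{Boundary observability in optimal time}
The next lemma estimates the dwell time when the speed $\sqrt a$ is concave. It is written in the variable $y$.

\begin{lemma}\label{le:concave}
Suppose that $L<\infty$ and $1/a\notin L^1(0,1)$. Suppose also that, on some interval $]0,y_0]$, the function $m$ is positive and of class $\mathcal C^1$, with $\dot m<0$ and $m(0+)=\infty$. Then $W^1_a\subset L^2(0,1)$ is compact. For $y\leq y_0$ and $\lambda\geq2m(y)$, the following hold on $]0,y]$.
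\begin{itemize}
\item[(i)] Where $m\geq\lambda$, we have $Y\geq0$, $X\leq0$ and $\dot N\geq0$.
\item[(ii)] Where $m\leq\lambda/2$, the ratio of any two values of $N$ is at most $3e^3$.
\item[(iii)] $\tau(y,\lambda)\leq6y+3S$, where $S$ is the supremum of $m/|\dot m|$ on $\{\lambda/2\leq m\leq2\lambda\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $(\sqrt a)'=2m\to\infty$, compactness follows from Proposition~\ref{pr:space}(II).

(i) Where $m\geq\lambda$, \eqref{NXY} gives $\dot Y\geq2(m-\lambda)N\geq0$. If $Y$ were negative at some point of this interval, it would be negative near $0$. Then $X>0$ near $0$, because $X(0+)=0$ and $\dot X=-2\lambda Y$. Since $((a\varphi')^2)'=-\lambda^3X$, the function $|a\varphi'|$ would be bounded below by a positive constant near $0$. This contradicts $a\varphi'^2\in L^1$, as $1/a\notin L^1$. So $Y\geq0$, and the other two claims follow from \eqref{NXY}.

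(ii) Set
\[
K=\frac{\lambda N+mX}{\lambda+m}=N-\frac{m(N-X)}{\lambda+m}.
\]
By \eqref{NXY},
\begin{equation}\label{K}
\dot K=\frac{\lambda|\dot m|}{(\lambda+m)^2}\,(N-X)\geq0.
\end{equation}
Also $K\geq-|X|$, which tends to $0$ at the origin. Hence $0\leq K\leq N$. Where $m\leq\lambda/2$ we have $N\leq3K$, and so $0\leq\dot K\leq6|\dot m|K/\lambda$. Integrating this inequality gives (ii).

(iii) Let $m(y_1)=2\lambda$. By (i), $N-X\geq N(y_1)$ where $\lambda\leq m\leq2\lambda$. Therefore \eqref{K} yields
\[
K(y)\geq N(y_1)\int_\lambda^{2\lambda}\frac{\lambda\,dm}{(\lambda+m)^2}=\frac{N(y_1)}6.
\]
By (i) again, $N\leq6K(y)$ on $]0,y_1]$. Where $\lambda/2\leq m\leq2\lambda$,
\[
N=K+\frac{m(\lambda+m)}{\lambda|\dot m|}\,\dot K\leq K(y)+3S\dot K.
\]
On the rest of $]0,y]$ we have $N\leq3K(y)$. Altogether, $\int_0^yN\leq(6y+3S)K(y)\leq(6y+3S)N(y)$.
\end{proof}

\begin{theorem}\label{th:sharp}
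Assume \eqref{hp} and one of the following conditions.
\begin{itemize}
\item[(a)] $\mu^+<2$.
\item[(b)] $1/a\notin L^1(0,1)$, $a$ is of class $\mathcal C^2$ with $a'>0$ on some $]0,\varepsilon]$, and $\sqrt a\,(\sqrt a)''/(\sqrt a)'$ has a limit in $[-\infty,\infty]$ as $x\downarrow0$.
\end{itemize}
Then $T^*=2L$. That is, \eqref{DW} is observable in every time $T>2L$ and in no time $T<2L$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:gen} we may suppose $L<\infty$. It suffices to check that the embedding is compact and that $\limsup_{\lambda\to\infty}\tau(x,\lambda)\to0$ as $x\downarrow0$.

(a) Compactness follows from Remark~\ref{re:a} and Proposition~\ref{pr:space}. Choose $\mu\in]0,2[$ with $xa'\leq\mu a$ near $0$, and set $e=\lambda^2\varphi^2+a\varphi'^2$. The stationary form of the multiplier identity of \cite{ACL} is
\[
\Big(xe+\frac\mu2a\varphi\varphi'\Big)'=\Big(1-\frac\mu2\Big)\lambda^2\varphi^2+\Big(\Big(1+\frac\mu2\Big)a-xa'\Big)\varphi'^2\geq\Big(1-\frac\mu2\Big)e.
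\]
We integrate from $0$, using $xe\geq0$, $a\varphi\varphi'\to0$ and $|a\varphi\varphi'|\leq\sqrt a\,e/(2\lambda)$. For small $x$ this gives
\[
\tau(x,\lambda)\leq\frac2{2-\mu}\Big(\frac x{\sqrt{a(x)}}+\frac\mu{4\lambda}\Big).
\]
We conclude because $x/\sqrt{a(x)}\to0$.

(b) The quotient in the statement equals $\dot m/m$. Since $4m\,dy=d\log a$, we have $\int_0m\,dy=\infty$. So $m$ is unbounded on a finite $y$-interval, and the limit of $\dot m/m$ must be $-\infty$. Lemma~\ref{le:concave} applies, with $S\to0$ as $\lambda\to\infty$. Hence $\limsup_{\lambda\to\infty}\tau(y,\lambda)\leq6y$ for small $y$.
\end{proof}

\begin{remark}
If $\mu_a<2$, then $2L\leq4/\big((2-\mu_a)\sqrt{a(1)}\big)<T_a$. So the theorem strictly improves \eqref{Ta} for every coefficient considered in \cite{ACL}.
\end{remark}

\begin{example}
Suppose that, near $0$, $a$ is built from $x$ and constants by finitely many algebraic operations, logarithms and exponentials. Such functions and their derivatives have constant sign near $0$, and have limits there \cite{H}. If $\lim xa'/a<2$, then (a) holds. Otherwise $a=O(x)$ and (b) holds. So, in this class, \eqref{DW} is observable in some time if and only if $L<\infty$, and $T^*=2L$. For $a=x^2\log^p(e/x)$ we find $T^*=4/(p-2)$ if $p>2$, and $T^*=\infty$ if $p\leq2$.
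\end{example}

\subsection{Failure of boundary observability in time larger than $2L$}
We now construct coefficients for which the last term of \eqref{formula} does not vanish. The idea is that a wave of frequency $\lambda$ travels slowly where $m$ is just below $\lambda$.

Call a positive function $m\in\mathcal C^\infty(]0,\ell])$ {\em admissible} if $\dot m<0$ everywhere and $m\geq1/y$ near $0$. Such a function defines a coefficient by
\[
\sigma(y)=C\exp\Big(-2\int_y^\ell m\Big),\qquad x=\int_0^y\sigma,\qquad a(x)=\sigma(y)^2,
\]
where $C$ is chosen so that $x=1$ at $y=\ell$. Then $L=\ell$ and $(\sqrt a)'=2m$. Since $\sigma=O(y^2)$, we have $a(0)=0$ and $\int dx/a=\int dy/\sigma=\infty$, so Lemma~\ref{le:concave} applies. Moreover $\sqrt a$ is increasing and concave, whence $\mu_a\leq2$.

A {\em profile} is a function $\Phi\in\mathcal C^\infty([0,\delta])$ such that
\[
\dot\Phi<0,\qquad\Phi(0)=8,\qquad\Phi(\delta)=\tfrac18,\qquad|\dot\Phi|>\Phi\ \mbox{ wherever }\Phi\notin]\tfrac12,2[.
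\]
For $\omega\in[\frac14,4]$, define the continuous positive function
\[
t_\Phi(\omega)=\int_{\{\Phi<\omega\}}\big(1-\Phi^2/\omega^2\big)^{-1/2}dy.
\]

\begin{lemma}\label{le:profile}
For every profile $\Phi$ there is a number $M_\Phi$ with the following property. If $m$ is admissible and $m(b+\cdot)=M\Phi$ on $[0,\delta]$, with $0<b\leq1$ and $M\geq M_\Phi$, then
\[
\tfrac12t_\Phi(\omega)\leq\tau(b+\delta,M\omega)\leq2t_\Phi(\omega)\qquad\forall\,\omega\in[\tfrac14,4].
\]
\end{lemma}
\begin{proof}
All implied constants depend only on $\Phi$. Let $\lambda=M\omega$. On $[b,b+\delta]$ set $w=m/\lambda=\Phi(\cdot-b)/\omega$, and let $z$ be the point where $w=1$. We can write $1-w^2=(y-z)h(y)$, with $h$ positive and smooth in $(y,\omega)$. Thus
\[
\beta(y):=|1-w^2|^{-1/2}\Big|\int_z^y|1-w^2|^{-1/2}\Big|=\frac1{\sqrt{h(y)}}\int_0^1\frac{ds}{\sqrt{s\,h(z+s(y-z))}}
\]
is smooth in $(y,\omega)$ and independent of $M$. It solves $(1-w^2)\dot\beta-w\dot w\beta=1$. Set $\rho=\beta w$ and
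\[
B=\beta(N+wX)-\frac{\dot\rho}{2\lambda}Y.
\]
By \eqref{NXY},
\[
\dot B=(\dot\beta-w\dot\rho)N-\frac{\ddot\rho}{2\lambda}Y=\big(1+O(1/M)\big)N.
\]

Let $I=\int_b^{b+\delta}N$, and choose $\eta>0$ with $\Phi\geq6$ on $[0,\eta]$. On $[b,b+\eta]$ we have $w\geq3/2$, so Lemma~\ref{le:concave}(i) gives $\dot Y\geq\lambda N(b)$ and $N\geq Y\geq\lambda(y-b)N(b)$. Therefore $N(b)=O(I/M)$. It follows that $B(b)$ and $\int_0^bN\leq N(b)$ are both $O(I/M)$. Hence
\[
\int_0^{b+\delta}N\,dy=\big(1+O(1/M)\big)B(b+\delta).
\]
At $b+\delta$ we have $w\leq\frac12$ and $\beta=t_\Phi(\omega)/\sqrt{1-w^2}$. So, up to $O(1/M)$, the ratio $B/N$ at this point lies between $t_\Phi(\omega)/\sqrt3$ and $\sqrt3\,t_\Phi(\omega)$. The claim follows for large $M$.
\end{proof}

\begin{theorem}\label{th:fail}
Let $0<2\ell<T\leq\infty$. There exists $a\in\mathcal C^\infty(]0,1])$ satisfying \eqref{hp}, with $\sqrt a$ increasing and concave, such that
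\[
\mu_a=2,\qquad L=\ell,\qquad T^*=T.
\]
\end{theorem}
\begin{proof}
A profile on $[0,1]$ with values in $[1-\varepsilon,1]$ on $[\frac13,\frac23]$ has $t_\Phi(1)\geq1/(3\sqrt{2\varepsilon})$. Compressing it to $[0,\delta]$, with $\delta\leq1$, gives a profile and multiplies $t_\Phi$ by $\delta$. So, for any numbers $h_k>0$, there are profiles $\Phi_k$ of length $\delta_k\leq2^{-k-1}$ such that $t_k:=t_{\Phi_k}$ has maximum $h_k$.

Choose $M_k\geq\max\{1,M_{\Phi_k}\}$ with $M_{k+1}\geq200M_k$. Take them so large that the set $\{M_k\omega:t_k(\omega)\geq h_k/2\}$ contains an interval of length $k$. Define
\[
m(2^{-k}+\cdot)=M_k\Phi_k\quad\mbox{on }[0,\delta_k],\qquad k\geq1.
\]
Across each gap between these intervals, $m$ must decrease by a factor $M_{k+1}/(64M_k)>e$. We can thus extend $m$ to a smooth positive function on $]0,1]$ with $\dot m<-m$ outside the intervals. This function is admissible.

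Fix $y\in]0,1]$ and let $\lambda$ be large. If $\lambda$ belongs to none of the intervals $[M_k/4,4M_k]$, then $S\leq1$ in Lemma~\ref{le:concave}(iii), and $\tau(y,\lambda)\leq9$. If $\lambda=M_k\omega$ with $\omega\in[\frac14,4]$, then $m\leq\lambda/2$ on $[2^{-k}+\delta_k,y]$. Lemmas~\ref{le:concave}(ii) and \ref{le:profile} then give
\[
c\,t_k(\omega)\leq\tau(y,\lambda)\leq C\big(1+t_k(\omega)\big),
\]
with absolute constants $c,C>0$.

For $h_k=k$, the dwell time is unbounded and $T^*=\infty$. For $h_k=1$, it is bounded, and it is at least $c/2$ on arbitrarily long intervals. Then $d(y)\geq c/2$ for all $y$, so that $0<T^*-2L<\infty$ by \eqref{formula}.

Replacing $m$ by $\kappa^{-1}m(\cdot/\kappa)$ replaces $\tau$ by $\kappa\tau(y/\kappa,\kappa\lambda)$, and so multiplies $T^*-2L$ by $\kappa$. Restricting $m$, or extending it admissibly, to $]0,\ell]$ changes neither $\tau(y,\cdot)$ for small $y$ nor, therefore, $T^*-2L$. This gives all pairs $(\ell,T)$. Finally, $\mu_a<2$ is excluded by Theorem~\ref{th:sharp}.
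\end{proof}

\section{Observability in the critical time}
In this section $L<\infty$, solutions are real valued, and we set
\[
\gamma(y)=y\,m(y).
\]
Given a classical solution $u$ of \eqref{DW}, let $U=(P,Q)$, where
\[
P=\frac{a^{1/4}}{\sqrt2}\big(u_t-\sqrt a\,u_x\big),\qquad Q=\frac{a^{1/4}}{\sqrt2}\big(u_t+\sqrt a\,u_x\big).
\]
With $\Sigma(P,Q)=(P,-Q)$ and $J(P,Q)=(Q,-P)$, the equation becomes
\begin{equation}\label{sys}
\mathcal D_mU:=U_t+\Sigma U_y-mJU=0,
\end{equation}
with $P+Q=0$ at $y=L$. Set $F_U(y)=\int_{-y}^y|U(t,y)|^2dt$. We have $\int_0^L|U|^2dy=2E_u$ and $|U(t,L)|^2=a(1)^{3/2}u_x(t,1)^2$. Since the energy is constant, observability in time $2L$ is equivalent to
\begin{equation}\label{obscrit}
\int_0^L|U(0,y)|^2dy\leq C\,F_U(L).
\end{equation}
Any solution of \eqref{sys} satisfies the energy identity and its sidewise version:
\begin{gather}
\partial_t|U|^2+\partial_y(P^2-Q^2)=0,\label{en}\\
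\dot F_U(y)=2Q(y,y)^2+2P(-y,y)^2+4m(y)\int_{-y}^yPQ\,dt.\label{side}
\end{gather}

\subsection{An exterior energy estimate}
Here $m$ is continuous on $]0,\infty[$ and $\gamma=ym$ is bounded. We work in the cone $\Gamma=\{y>|t|\}$, and write $\|Z(t)\|$ for the norm of $Z(t,\cdot)$ in $L^2(|t|,\infty)$.

The problem $\mathcal D_mZ=G$ with $Z(0)\in L^2$ is solved uniquely in $\Gamma$ by integration along characteristics. Indeed, $m$ is bounded in each smaller cone $\{y\geq|t|+\varepsilon\}$, and no boundary condition is needed. The energy identity gives
\begin{equation}\label{cone}
\|Z(t)\|\leq\|Z(0)\|+\Big|\int_0^t\|G(t')\|\,dt'\Big|.
\end{equation}

\begin{lemma}\label{le:ext}
Suppose that $|\gamma-k|\leq c<\frac12$ on $]0,\infty[$, for some integer $k\geq0$. If $\mathcal D_mZ=0$ in $\Gamma$, then
\[
\|Z(t_0)\|^2+\|Z(-t_0)\|^2\geq(1-\sin\pi c)\,\|Z(0)\|^2\qquad\forall\,t_0>0.
\]
\end{lemma}
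\begin{proof}
By \eqref{cone} we may assume that $Z(0)\in\mathcal C^\infty_c(]0,\infty[)$ and $\|Z(0)\|=1$. Then $Z=(P,Q)$ vanishes near the vertex and for large $y-|t|$. It is of class $\mathcal C^1$ in $\overline\Gamma$, because $Z_t$ solves the same system with continuous data.

{\em Step 1: hyperbolic coordinates.} Set
\[
y=e^r\cosh s,\quad t=e^r\sinh s,\qquad p=\sqrt{y-t}\,P,\quad q=\sqrt{y+t}\,Q.
\]
Since $\partial_s\pm\partial_r=(y\pm t)(\partial_t\pm\partial_y)$, the pair $z=(p,q)$ solves
\begin{equation}\label{hyp}
z_s+\Sigma z_r=\frac\gamma{\cosh s}\,Jz.
\end{equation}
As $J$ is skew-symmetric, $z(s)$ has norm $1$ in $L^2(\R,dr)$ for all $s$.

By \eqref{en}, the form $P^2d(y-t)+Q^2d(y+t)$ is closed. On a ray $s=\mathrm{const}>0$ it equals $(p^2+q^2)\,dr$. So its integral over the part $t>t_0$ of the ray is at most $\|Z(t_0)\|^2$. On the part $t\leq t_0$, the integral of $p^2dr=P^2d(y-t)$ is $O(\coth s-1)$. Arguing likewise for $s<0$, we get
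\begin{equation}\label{link}
\limsup_{s\to+\infty}\|p(s)\|^2\leq\|Z(t_0)\|^2,\qquad\limsup_{s\to-\infty}\|q(s)\|^2\leq\|Z(-t_0)\|^2.
\end{equation}

{\em Step 2: the case $\gamma\equiv k$.} Let $\mathcal U(s)$ be the unitary propagator of \eqref{hyp}, from $0$ to $s$, for $\gamma\equiv k$. After Fourier transform in $r$, the system reads
\[
\hat p_s=-i\zeta\hat p+\frac k{\cosh s}\hat q,\qquad\hat q_s=i\zeta\hat q-\frac k{\cosh s}\hat p.
\]
For every $\zeta\in\R$, it has a nonzero solution with $\hat q\to0$ at both ends $s\to\pm\infty$. For $k=0$ this is clear. For $k\geq1$, the pair
\[
\hat p=e^{-i\zeta s}R(\tanh s),\qquad\hat q=\frac{e^{-i\zeta s}R'(\tanh s)}{k\cosh s}
\]
is a solution provided that $(1-v^2)R''-(v+2i\zeta)R'=-k^2R$. The operator on the left is triangular in the basis $(v^j)_{j\geq0}$, with diagonal entries $-j^2$. So there is a monic polynomial solution of degree $k$, depending continuously on $\zeta$.

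Let $\Pi$ be the Fourier multiplier given by the orthogonal projection of $\mathbb C^2$ onto the line spanned by this solution at $s=0$. Let $\Pi_0(p,q)=(p,0)$. The solution has constant length, so its direction tends to that of $(1,0)$ at both ends. By dominated convergence,
\begin{equation}\label{strong}
\mathcal U(s)^*\Pi_0\,\mathcal U(s)\to\Pi\quad\mbox{strongly as }s\to+\infty\mbox{ and as }s\to-\infty.
\end{equation}

{\em Step 3: comparison.} The curve $\psi(s)=\mathcal U(s)^*z(s)$ lies on the unit sphere of $L^2$, and $\|\psi'(s)\|\leq c/\cosh s$. Its length is thus at most $\pi c<\pi/2$. So it has limits $\psi_\pm$ at $\pm\infty$, and they form an angle $\vartheta\leq\pi c$. Since $2\Pi-I$ is a self-adjoint isometry,
\[
2\,\Big|\|\Pi\psi_+\|^2-\|\Pi\psi_-\|^2\Big|=\big|\mathrm{Re}\langle(2\Pi-I)(\psi_+-\psi_-),\psi_++\psi_-\rangle\big|\leq\|\psi_+-\psi_-\|\,\|\psi_++\psi_-\|=2\sin\vartheta.
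\]
By \eqref{strong}, the two upper limits in \eqref{link} equal $\|\Pi\psi_+\|^2$ and $1-\|\Pi\psi_-\|^2$. Their sum is at least $1-\sin\pi c$.
\end{proof}

\subsection{Boundary observability and its failure}

\begin{theorem}\label{th:crit}
Assume \eqref{hp} and $L<\infty$.
\begin{itemize}
\item[(a)] If $\limsup_{y\downarrow0}|\gamma(y)-k|<\frac12$ for some integer $k\geq0$, then \eqref{DW} is observable in time $2L$.
\item[(b)] Suppose that there are an integer $n\geq1$ and a sequence $y_j\downarrow0$ such that $\gamma(y_js)\to n-\frac12$, locally uniformly in $s>0$. Then \eqref{DW} is not observable in time $2L$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Choose $\varepsilon<L/2$ such that $|\gamma-k|\leq c<\frac12$ on $]0,2\varepsilon]$. Constants below may depend on $\varepsilon$. By \eqref{side}, $\dot F_U\geq-2|m|F_U$, so $F_U\leq CF_U(L)$ on $[\varepsilon,L]$. Integrating \eqref{side} then gives $\int_\varepsilon^LQ(y,y)^2dy\leq CF_U(L)$. Next, integrate \eqref{en} over $\{0<t<y,\ \varepsilon<y<L\}$ to obtain
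\begin{equation}\label{outer}
\int_\varepsilon^L|U(0,y)|^2dy\leq2\int_\varepsilon^LQ(y,y)^2dy+F_U(\varepsilon)+F_U(L)\leq CF_U(L).
\end{equation}

Let $\tilde m=m$ on $]0,2\varepsilon]$ and $\tilde m=\gamma(2\varepsilon)/y$ for $y>2\varepsilon$. Take a smooth $\chi(y)$ equal to $1$ for $y\leq\varepsilon$ and to $0$ for $y\geq2\varepsilon$. Let $Z$ solve $\mathcal D_{\tilde m}Z=0$ in $\Gamma$ with $Z(0)=\chi U(0)$. The function $\chi U$ satisfies $\mathcal D_{\tilde m}(\chi U)=\dot\chi\Sigma U$, and vanishes in $\Gamma$ for $|t|\geq2\varepsilon$. Applying \eqref{cone} to $Z-\chi U$, we find
\[
\|Z(\pm2\varepsilon)\|^2\leq C\int_\varepsilon^{2\varepsilon}F_U(y)\,dy\leq CF_U(L).
\]
Lemma~\ref{le:ext} now gives $\int_0^\varepsilon|U(0,y)|^2dy\leq CF_U(L)$. Together with \eqref{outer}, this proves \eqref{obscrit}.

(b) Let $c=n-\frac12$ and $\omega(s)=2\arctan e^s$, so that $\omega'=1/\cosh s$. The pair
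\[
p=\cos c\omega(s),\qquad q=-\sin c\omega(s)
\]
solves \eqref{hyp} with $\gamma\equiv c$. We have $|q|\leq2ce^s$ and, because $\cos c\pi=0$, also $|p|\leq2ce^{-s}$. The corresponding solution $Z$ of $\mathcal D_{c/y}Z=0$ therefore satisfies
\[
|Z(t,y)|\leq Cy^{-1/2}\ \mbox{ in }\Gamma,\qquad|Z(0,y)|=y^{-1/2}.
\]

Fix an integer $i\geq1$. Let $\chi_j$ be a cutoff equal to $1$ on $[y_j,2^iy_j]$, supported in $[y_j/2,2^{i+1}y_j]$, and such that $|y\dot\chi_j|\leq C$. Set $V=\chi_jZ$ and $G=\mathcal D_mV$. Then
\[
\|V(0)\|^2\geq i\log2,\qquad|G|\leq C\big(|y\dot\chi_j|+\chi_j|\gamma-c|\big)\,y^{-3/2}.
\]
The norm of $y^{-3/2}\mathbf 1_{[b,2b]}(y)$ in $L^1_tL^2_y(\Gamma)$ does not depend on $b$. By the assumption on $\gamma$, it follows that
\[
\limsup_{j\to\infty}\int_\R\|G(t)\|\,dt\leq C,
\]
with $C$ independent of $i$.

The value $V(0)$ determines functions $u_1$ and $u_0'$ with compact support in $]0,1[$; we set $u_0(1)=0$. If $1/a\notin L^1$, then $(u_0,u_1)\in D(A)\times H^1_a$. If $1/a\in L^1$, then $u_0(0)\to0$ as $j\to\infty$, by the Cauchy--Schwarz inequality. In that case we subtract from $u_0$ the product of $u_0(0)$ with a fixed smooth function equal to $1$ near $0$ and to $0$ near $1$. In both cases we obtain a classical solution of \eqref{DW} with $\|U(0)-V(0)\|_{L^2(0,L)}\to0$.

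In the triangle $\{|t|<y<L\}$, the difference $D=U-V=(P_D,Q_D)$ solves $\mathcal D_mD=-G$, with $P_D+Q_D=0$ at $y=L$. The energy identity in this triangle gives, for large $j$,
\[
\sup_{|t|<L}\int_{|t|}^L|D(t,y)|^2dy+\int_0^L\big(Q_D(y,y)^2+P_D(-y,y)^2\big)dy\leq C.
\]
For $y\geq L/2$ we have $V=G=0$. So \eqref{side} yields $\int_{L/2}^L(F_D+|\dot F_D|)\,dy\leq C$, and hence $F_U(L)=F_D(L)\leq C$. This constant is independent of $i$, while $\|U(0)\|^2\geq i\log2-o(1)$. Thus \eqref{obscrit} fails.
\end{proof}

\begin{corollary}\label{co:crit}
Assume \eqref{hp} and $\mu^+<2$. Let $\mathcal E=\{2-1/n:n\geq1\}$.
\begin{itemize}
\item[(a)] If $\mu^->-1$ and $[\mu^-,\mu^+]\cap\mathcal E=\emptyset$, then \eqref{DW} is observable in time $T$ if and only if $T\geq2L$. This applies to every coefficient with $\mu_a<1$.
\item[(b)] Suppose that there are $\alpha\in\mathcal E$ and $x_j\downarrow0$ such that $(xa'/a)(x_js)\to\alpha$, locally uniformly in $s>0$. Then \eqref{DW} is observable in time $T$ if and only if $T>2L$. This applies whenever $xa'/a\to\alpha\in\mathcal E$.
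\end{itemize}
\end{corollary}
\begin{proof}
By Theorem~\ref{th:sharp}, only $T=2L$ remains to be considered. As a function of $x$,
\begin{equation}\label{gam}
\gamma=\frac{xa'(x)}{4a(x)}\int_0^1\sqrt{\frac{a(x)}{a(xs)}}\,ds.
\end{equation}
By Remark~\ref{re:a}, the cluster values of the integral lie between $2/(2-\mu^-)$ and $2/(2-\mu^+)$. The function $\gamma_0(\alpha)=\alpha/(2(2-\alpha))$ is increasing, and $\gamma_0(2-1/n)=n-\frac12$.

(a) If $\mu^+<1$, then $\limsup|\gamma|\leq\max\{|\mu^-|,|\mu^+|\}/(2(2-\mu^+))<\frac12$. Otherwise $2-\frac1k<\mu^-\leq\mu^+<2-\frac1{k+1}$ for some $k\geq1$. The cluster values of $\gamma$ then lie in $[\gamma_0(\mu^-),\gamma_0(\mu^+)]\subset]k-\frac12,k+\frac12[$. In both cases Theorem~\ref{th:crit}(a) applies.

(b) We have $a(x_js)/a(x_j)\to s^\alpha$. By Remark~\ref{re:a} we may use dominated convergence in \eqref{gam} and in the definition of $y$. This shows that $\gamma$, evaluated at $x_js$, tends to $\gamma_0(\alpha)$, and that $y(x_js)/y(x_j)\to s^{1-\alpha/2}$. Both limits are locally uniform in $s$, so Theorem~\ref{th:crit}(b) applies.
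\end{proof}

\begin{remark}\label{re:open}
Suppose that $-1<\mu^-\leq\mu^+<2$, and that $xa'/a$ either has a limit or varies slowly, in the sense that $x(xa'/a)'\to0$. Then one of the two cases of the corollary applies, and the set of observability times is completely determined. Slowly varying examples also show that the condition $[\mu^-,\mu^+]\cap\mathcal E=\emptyset$ cannot be weakened in terms of $\mu^\pm$ alone.

Our results do not in general decide the single time $T=T^*$ when $xa'/a$ oscillates rapidly across a point of $\mathcal E$, when $\mu^-\leq-1$, or when $\mu^+\geq2$.
\end{remark}

\section{Controllability}
Suppose that $W^1_a\subset L^2(0,1)$ is compact. This is the case in Theorem~\ref{th:sharp} when $L<\infty$, in Theorem~\ref{th:fail}, and in Corollary~\ref{co:crit}. Then $A$ is an isomorphism from $H^1_a$ onto its dual $H^{-1}_a$.

Consider \eqref{intro} with the same condition at $x=0$ and with a control $u(\cdot,1)\in L^2(0,T)$. Thanks to \eqref{direct}, solutions with data in $L^2(0,1)\times H^{-1}_a$ are defined by transposition, as in \cite{ACL}. By the usual duality, exact controllability in this space in time $T$ is equivalent to the observability of \eqref{DW} in time $T$. We obtain the following.

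\begin{corollary}
Under the above compactness assumption, the infimum of the times of exact controllability is $T^*$, as determined by Theorem~\ref{th:gen}. If $\mu^+<2$, it equals $2\int_0^1a^{-1/2}dx$. It is attained in case (a) of Corollary~\ref{co:crit}, and is not attained in case (b).
\end{corollary}

\begin{thebibliography}{99}
\bibitem{ACL} F. Alabau-Boussouira, P. Cannarsa, G. Leugering, Control and stabilization of degenerate wave equations, SIAM J. Control Optim. 55 (2017); arXiv:1505.05720.
\bibitem{AMS} B. Allal, A. Moumni, J. Salhi, Boundary controllability for a degenerate and singular wave equation, arXiv:2108.04159.
\bibitem{AI} S. A. Avdonin, S. A. Ivanov, Controllability types of a circular membrane with rotationally symmetric data, Control Cybernet. 28 (1999).
\bibitem{BKL} C. Baiocchi, V. Komornik, P. Loreti, Ingham--Beurling type theorems with weakened gap conditions, Acta Math. Hungar. 97 (2002).
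\bibitem{BFM} I. Boutaayamou, G. Fragnelli, D. Mugnai, Boundary controllability for a degenerate wave equation in non divergence form with drift, arXiv:2109.12531.
\bibitem{CMU} P. Cannarsa, P. Martinez, C. Urbani, Bilinear control of a degenerate hyperbolic equation, arXiv:2112.00636.
\bibitem{CKS} R. C\^ote, C. Kenig, W. Schlag, Energy partition for the linear radial wave equation, Math. Ann. 358 (2014).
\bibitem{CZ} S. Cox, E. Zuazua, The rate at which energy decays in a string damped at one end, Indiana Univ. Math. J. 44 (1995).
\bibitem{dHKT} M. V. de Hoop, A. Kykk\"anen, E. Tr\'elat, Boundary observability for gas giant metrics, arXiv:2605.11620.
\bibitem{DKM} T. Duyckaerts, C. Kenig, F. Merle, Universality of the blow-up profile for small type II blow-up solutions of the energy-critical wave equation: the nonradial case, J. Eur. Math. Soc. 14 (2012).
\bibitem{G} M. Gueye, Exact boundary controllability of 1-D parabolic and hyperbolic degenerate equations, SIAM J. Control Optim. 52 (2014).
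\bibitem{H} G. H. Hardy, Orders of Infinity, Cambridge University Press, 1910.
\bibitem{K} J.-P. Kahane, Pseudo-p\'eriodicit\'e et s\'eries de Fourier lacunaires, Ann. Sci. \'Ecole Norm. Sup. 79 (1962).
\bibitem{LMZ} X. Li, C. Miao, L. Zhao, Soliton resolution for the energy critical wave equation with inverse-square potential in the radial case, arXiv:2201.12957.
\bibitem{M} L. Miller, Controllability cost of conservative systems: resolvent condition and transmutation, J. Funct. Anal. 218 (2005).
\bibitem{RZ} N. Rosen, C. Zener, Double Stern--Gerlach experiment and related collision phenomena, Phys. Rev. 40 (1932).
\bibitem{S} F. T. Smith, Lifetime matrix in collision theory, Phys. Rev. 118 (1960).
\bibitem{W} L. Wei, Sharp observation time for wave equations with an inverse-square boundary potential, arXiv:2610.39475.
\bibitem{ZC} G. Zhang, S. Chai, Exact controllability for degenerate and singular wave equations, Electron. J. Differential Equations 2025, No. 04.
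\bibitem{ZG} M. Zhang, H. Gao, Null controllability of some degenerate wave equations, arXiv:1509.00545.
\end{thebibliography}

\end{document}
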